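\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\bP^1\times\bP^1}
\newcommand{\Blp}{Bl_p\bP^2}
\newcommand{\stabdiv}{\operatorname{Stab}_{div}(S)}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\NS}{NS}
\renewcommand{\Re}{\operatorname{Re}}
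\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A Short Proof of the Projectivity of Bridgeland Moduli Spaces on Del Pezzo Surfaces of Picard Rank 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Arcara and Miles: on $\PP$ and on the blow-up of $\bP^2$ at a point, the moduli spaces of semistable objects for divisorial Bridgeland stability conditions are moduli spaces of quiver representations, and so are projective. Our technique is to let the polarization vary while sliding to a quiver region, and to recognize that region by the signs of four numbers. The two surfaces are treated together, using only their standard collections of line bundles. No particular object has to be proved stable.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $S$ be a smooth projective surface over $\bC$. Two real divisor classes $D$ and $H$, with $H$ ample, determine a Bridgeland stability condition $\sigma_{D,H}$ on $D(S)=D^b(\Coh S)$. We write $\stabdiv$ for the set of these stability conditions, and $\cM_\sigma(v)$ for the moduli space of $\sigma$-semistable objects with Chern character $v$. One would like to construct $\cM_\sigma(v)$ by Geometric Invariant Theory (GIT).

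For $S=\bP^2$ this was done by Arcara, Bertram, Coskun and Huizenga \cite{ABCH}; see also the earlier work of Ohkawa \cite{Ohkawa}. Their program has two steps. The first is to find \emph{quiver stability conditions}, whose hearts become categories of quiver representations after a rotation. King's GIT construction \cite{King} applies to these. The second is to slide an arbitrary $\sigma$ to a quiver stability condition without changing $\cM_\sigma(v)$.

\begin{con}[Arcara--Miles \cite{AM}]\label{con:main}
Both steps are possible on every Del Pezzo surface $S$, so that $\cM_\sigma(v)$ is projective for all $\sigma\in\stabdiv$.
\end{con}

For $S=\PP$ and $S=\Blp$, Arcara and Miles prove their conjecture in \cite{AM}. They build three exceptional collections using the helix theory of Bridgeland and Stern \cite{BS}. To find the corresponding quiver regions, they use their results on the stability of line bundles \cite{AMline}, prove the stability of a torsion sheaf, and compare a number of ellipsoidal and hyperboloidal walls. They then cover the plane $\NS(S)_\bR$ by translates of these regions and apply Maciocia's theorem on nested walls \cite{Maciocia}. For Gieseker semistable sheaves on $\PP$, quiver descriptions are also given by Maiorana \cite{Maiorana}.

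Projectivity itself has recently been proved in far greater generality by Mizuno and Yoshida \cite{MY} and by Nuer, Tajakka and Tirabassi \cite{NTT}, who show that the nef class of Bayer and Macr\`i \cite{BM} is ample. These proofs rest on the existence of proper good moduli spaces and on the Nakai--Moishezon criterion for algebraic spaces, and the resulting theorems do not include a description by quivers.

We give a short proof of the theorem of Arcara and Miles, in the following form.

\begin{thm}\label{thm:main}
Conjecture \ref{con:main} holds for $S=\PP$ and $S=\Blp$. More precisely, let $\sigma\in\stabdiv$, and let $v$ be any Chern character for which $\sigma$-semistable objects exist. Then $\cM_\sigma(v)=\cM_{\sigma'}(v)$ for a quiver stability condition $\sigma'\in\stabdiv$. This space is isomorphic to a moduli space of semistable representations of a quiver with relations, and it is projective. The quiver and its relations depend only on $S$.
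\end{thm}

We keep the two steps of \cite{ABCH} and \cite{AM}, and shorten each of them. In the first step, we show that the generators of the quiver heart need not be known to be stable: it is enough that they lie in the given heart or its shift, and that their central charges have negative real part. In the second step, we let the direction of $H$ vary. It is then no longer necessary to cover $\NS(S)_\bR$, and the standard exceptional collections, which \cite{AM} set aside because their quiver regions are too small, are sufficient.

The general principles behind these two shortcuts come from earlier work. Lemma \ref{lem:heart} is a variant of the comparison of hearts that Bayer, Macr\`i and Toda use on $\bP^3$ \cite[\S 8]{BMT}. Lemma \ref{lem:slide} is a known abstract form of Bertram's nested wall theorem; see Bayer \cite{Bayer}, and Li \cite{Li} for a systematic treatment. We prove both lemmas in full. Our contribution is the way they are applied in Section \ref{sec:proof}. The results we quote are the foundational ones: the construction of the continuous family $\sigma_{D,H}$, Orlov's projective bundle theorem, the tilting equivalence, and King's theorem.

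Section \ref{sec:defs} fixes notation and states the general results that we quote. Section \ref{sec:strategy} explains the strategy and proves three lemmas that hold on any surface. Section \ref{sec:proof} proves Theorem \ref{thm:main}. A routine calculation of cohomology is left to Appendix \ref{app:calc}.

\section{Definitions and tools}\label{sec:defs}

\subsection{Stability conditions on a surface}

We use the language of \cite{Bri07}. A stability condition $\sigma=(Z,\cP)$ consists of a central charge $Z$ and of the abelian categories $\cP(\phi)$, $\phi\in\bR$, of semistable objects of phase $\phi$. We have $\cP(\phi+1)=\cP(\phi)[1]$, and $Z(G)\in\bR_{>0}e^{i\pi\phi}$ for $0\neq G\in\cP(\phi)$. The stable objects of phase $\phi$ are the simple objects of $\cP(\phi)$. Two objects of $\cP(\phi)$ are S-equivalent if they have the same Jordan--H\"older factors.

For an interval $I$, the category $\cP(I)$ consists of the objects whose Harder--Narasimhan factors have phases in $I$. It is closed under extensions. The heart of $\sigma$ is $\cA=\cP((0,1])$, and semistability of an object of $\cA$ is tested by comparing its phase with those of its subobjects in $\cA$. The \textbf{rotation} of $\sigma$ by $\phi$ is the stability condition $(e^{-i\pi\phi}Z,\ \cP(\,\cdot+\phi))$. It has the same semistable objects as $\sigma$, and its heart is $\cP((\phi,\phi+1])$.

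Let $D,H\in\NS(S)_\bR$ with $H$ ample. The heart $\cA_{D,H}$ is generated under extensions by the torsion sheaves, the $\mu_H$-stable sheaves $G$ with $c_1(G).H>\rk(G)\,D.H$, and the shifts $G[1]$ of the remaining $\mu_H$-stable sheaves. The central charge is
$$Z_{D,H}(G)=-\int e^{-(D+iH)}\ch(G).$$
In particular, for a line bundle $\cO_S(M)$,
\begin{equation}\label{eq:heart}
\cO_S(M)\in\cA_{D,H}\ \text{ if }(M-D).H>0,\qquad \cO_S(M)[1]\in\cA_{D,H}\ \text{ otherwise},
\end{equation}
and
\begin{equation}\label{eq:charge}
2\Re Z_{D,H}(\cO_S(M))=H^2-(M-D)^2.
\end{equation}

\begin{thm}[{\cite{Bri08,AB}; see \cite[Theorem 6.10]{MS}}]\label{thm:family}
The heart $\cA_{D,H}$ and the central charge $Z_{D,H}$ define a stability condition $\sigma_{D,H}=(Z_{D,H},\cP_{D,H})$, and the map $(D,H)\mapsto\sigma_{D,H}$ is continuous.
\end{thm}

Continuity refers to Bridgeland's topology, of which we need one property. Given $\sigma=(Z,\cP)$ and $\varepsilon>0$, every $\sigma'=(Z',\cP')$ close enough to $\sigma$ satisfies
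\begin{equation}\label{eq:close}
\cP(\phi)\subset\cP'((\phi-\varepsilon,\phi+\varepsilon))\quad\text{and}\quad\cP'(\phi)\subset\cP((\phi-\varepsilon,\phi+\varepsilon))\quad\text{for all }\phi.
\end{equation}

Every semistable object has a shift in $\cA$, so we only consider moduli of objects of $\cA$. Let $R$ be a finitely generated $\bC$-algebra. A \textbf{family} over $R$ is a perfect complex on $S_R=S\times\Spec R$ whose derived fibers over closed points are $\sigma$-semistable objects of $\cA$ with Chern character $v$. The \textbf{moduli space} $\cM_\sigma(v)$ is the scheme corepresenting the functor of isomorphism classes of families. (Non-affine bases lead to the same scheme, since morphisms glue.) We do not assume that it exists.

\subsection{Exceptional collections and quiver moduli}\label{sec:quivers}

Let $\bE=(T_1,\dots,T_n)$ be a full strong exceptional collection of vector bundles on $S$, and let $T=\bigoplus T_j$. Then $\Lambda=\End(T)$ is the path algebra of a quiver without oriented cycles, modulo relations, and
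$$\RHom(T,-):D(S)\longrightarrow D^b(\text{mod-}\Lambda)$$
is an equivalence \cite[Theorem 6.2]{Bondal}. We write $\cB_\bE\subset D(S)$ for the heart corresponding to $\text{mod-}\Lambda$. It is generated under extensions by its simple objects $U_1,\dots,U_n$, which are characterized by
\begin{equation}\label{eq:dual}
\RHom(T_j,U_j)=\bC,\qquad \RHom(T_k,U_j)=0\ \text{ for }k\neq j.
\end{equation}
The Chern character of $G\in\cB_\bE$ and its dimension vector $(\chi(T_j,G))_j$ determine each other.

The pullback $T_R$ of $T$ along the affine morphism $S_R\to S$ is again a generator without higher self-extensions, and its endomorphism ring is $\Lambda\otimes R$. So $\RHom(T_R,-)$ is an equivalence from perfect complexes on $S_R$ to perfect complexes of $\Lambda\otimes R$-modules (see \cite[Theorem 7.6]{HV}). It commutes with derived base change in $R$.

Let $\theta$ be a real linear form on dimension vectors. A $\Lambda$-module $V$ is \textbf{$\theta$-semistable} if $\theta(V)=0$ and $\theta(V')\geq0$ for all submodules $V'\subset V$. A family of modules over $R$ is a $\Lambda\otimes R$-module that is finitely generated and projective over $R$.

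\begin{thm}[{King \cite[\S\S4--5]{King}}]\label{thm:king}
The functor of families of $\theta$-semistable $\Lambda$-modules with dimension vector $d$ is corepresented by a projective GIT quotient $\cM_\theta(\Lambda,d)$, whose closed points are the S-equivalence classes of these modules.
\end{thm}

King takes $\theta$ to be integral, but this is no restriction. Only the signs of $\theta$ on the finitely many vectors $0\leq d'\leq d$ matter. The forms having the same signs as $\theta$ on these vectors make up a nonempty open cone in a rational subspace, and such a cone contains an integral form.

\section{The strategy}\label{sec:strategy}

We call $\sigma=(Z,\cP)\in\stabdiv$ a \textbf{quiver stability condition} for $\bE$ if its rotation by $\frac12$ has heart $\cB_\bE$, that is, if $\cP((\frac12,\frac32])=\cB_\bE$. We need to know that these stability conditions have projective moduli spaces, how to recognize them, and how to reach them. The first point is standard; compare \cite[Proposition 8.1]{ABCH}.

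\begin{lem}\label{lem:king}
Let $\sigma$ be a quiver stability condition for $\bE$, and let $v$ be the Chern character of a nonzero $\sigma$-semistable object of $\cA$. Then $\cM_\sigma(v)$ exists and is isomorphic to $\cM_\theta(\Lambda,d)$ for some $\theta$ and $d$. Its closed points are the S-equivalence classes of $\sigma$-semistable objects of $\cA$ with Chern character $v$.
\end{lem}

\begin{proof}
The objects in question all have the same phase $\phi\in(0,1]$. If $\phi\leq\frac12$, we shift them by $1$ and replace $(v,\phi)$ by $(-v,\phi+1)$. They now lie in $\cB_\bE$ and have a common dimension vector $d$. Put
$$\theta(G)=-\Im\big(e^{-i\pi\phi}Z(G)\big).$$
If $0\neq G\in\cB_\bE$ has phase $\psi\in(\frac12,\frac32]$, then $\theta(G)$ has the sign of $\phi-\psi$. Hence $\cP(\phi)$ is exactly the category of $\theta$-semistable modules. In particular, the two notions of stability agree, and so do the two notions of S-equivalence.

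It remains to compare families. If $\mathcal G$ is a family over $R$, then $\RHom(T_R,\mathcal G)$ is a perfect complex of $R$-modules whose closed fibers are concentrated in degree $0$. It is therefore a finitely generated projective $R$-module, and so a family of $\Lambda$-modules. Conversely, as the quiver has no oriented cycles, a family of $\Lambda$-modules has a finite filtration in which each factor is the tensor product of a simple $\Lambda$-module and a finitely generated projective $R$-module. Since $\Lambda$ has finite global dimension, the family is perfect over $\Lambda\otimes R$, and it comes from a perfect complex on $S_R$. The two moduli functors are thus isomorphic, and Theorem \ref{thm:king} applies.
\end{proof}

The next lemma recognizes quiver stability conditions. It makes no assumption on the stability of any object of $\cB$.

\begin{lem}\label{lem:heart}
Let $(Z,\cP)$ be a stability condition and $\cB$ the heart of a bounded $t$-structure. Suppose that $\cB\subset\cP((0,2])$ and that $\Re Z<0$ on the nonzero objects of $\cB$. Then $\cB=\cP((\frac12,\frac32])$.
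\end{lem}

\begin{proof}
Let $G\in\cP(\phi)$ with $0<\phi\leq1$. Truncation with respect to $\cB$ gives a triangle
$$G'\longrightarrow G\longrightarrow G'',$$
where $G'$ is built by extensions from the $\cB[j]$ with $j\geq0$, and $G''$ from the $\cB[j]$ with $j\leq-1$.

We first locate $G'$ and $G''$ by a standard argument (cf.\ \cite[Lemma 1.1.2]{Pol}). By hypothesis, $G'\in\cP(>0)$ and $G''\in\cP(\leq1)$. Since $G'$ is an extension of $G$ by $G''[-1]$, and $G''$ is an extension of $G'[1]$ by $G$, both lie in $\cA=\cP((0,1])$. So the triangle is a short exact sequence in $\cA$. For $j\geq1$ there are no nonzero maps from $\cB[j]\subset\cP(>1)$ to $G'$, and hence $G'\in\cB$. For $j\leq-2$ there are no nonzero maps from $G''$ to $\cB[j]\subset\cP(\leq0)$, and hence $G''\in\cB[-1]$.

If $G'\neq0$, then $\Re Z(G')<0$, and the semistability of $G$ gives $\phi>\frac12$. If $G''\neq0$, then $\Re Z(G'')>0$, and it gives $\phi<\frac12$. Therefore $G\in\cB$ when $\phi>\frac12$, and $G[1]\in\cB$ when $\phi\leq\frac12$. This shows that $\cP((\frac12,\frac32])\subset\cB$, and nested hearts of bounded $t$-structures are equal.
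\end{proof}

For $\cB=\cB_\bE$, it is enough to check the two hypotheses on the simple objects $U_j$, since both are preserved by extensions.

The last lemma lets us move a stability condition. Its proof follows that of \cite[Lemma 6.4]{Bri07}.

\begin{lem}\label{lem:slide}
Let the stability conditions $(Z_t,\cP_t)$ and the real numbers $\phi_t$ depend continuously on a point $t$ of a connected space. If the linear forms $\Im(e^{-i\pi\phi_t}Z_t)$ are positive multiples of one another, then $\cP_t(\phi_t)$ does not depend on $t$.
\end{lem}

\begin{proof}
After rotating by $\phi_t$, we may assume that $\phi_t=0$ for all $t$. By connectedness, it suffices to compare two members $(Z,\cP)$ and $(Z',\cP')$ of the family that satisfy (\ref{eq:close}) with $\varepsilon=\frac12$.

Let $G\in\cP(0)$. Its Harder--Narasimhan filtration for $\cP'$ gives a triangle $G'\to G\to G''$ with $G'\in\cP'((0,\frac12))$ and $G''\in\cP'((-\frac12,0])$. By (\ref{eq:close}), we have $G'\in\cP(>-\frac12)$ and $G''[-1]\in\cP(<0)$. Since $G'$ is an extension of $G$ by $G''[-1]$, it lies in $\cP((-\frac12,0])$. Thus $\Im Z(G')\leq0$, so $\Im Z'(G')\leq0$, and this forces $G'=0$. Now $G\in\cP'((-\frac12,0])$ and $\Im Z'(G)=0$, so $G\in\cP'(0)$. The opposite inclusion follows by symmetry.
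\end{proof}

Quiver stability conditions $\sigma_{D,H}$ will be found near the plane $H=0$, which is a copy of $\NS(S)_\bR$. If the direction of $H$ is fixed, Lemma \ref{lem:slide} in general moves $\sigma$ along a semicircle. Its endpoints can lie anywhere in that plane, which is why \cite{AM} cover the whole plane by quiver regions. If the direction of $H$ varies, each endpoint sweeps out an unbounded arc of a hyperbola, and only one point of the arc has to lie under a quiver region.

\section{Proof of the conjecture for $S=\PP$ and $S=\Blp$}\label{sec:proof}

Both surfaces are $\bP^1$-bundles over $\bP^1$. Let $F$ be a fiber and $E$ a section with $E^2=-e$, where $e=0$ for $\PP$ and $e=1$ for $\Blp$. A real class $H$ is ample if and only if $H.E>0$ and $H.F>0$. We put
$$N=E+eF,\qquad \ell=E+F.$$
The classes $\ell$ and $F$ form a basis of $\NS(S)$, and
$$\ell^2=2-e>0,\qquad \ell.F=1,\qquad \ell.E=1-e\geq0.$$

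\subsection{The standard exceptional collection}

The collection
$$\bE=\big(\cO_S,\ \cO_S(F),\ \cO_S(N),\ \cO_S(N+F)\big)$$
is full, strong and exceptional, and the simple objects of $\cB_\bE$ are
\begin{equation}\label{eq:simples}
\cO_S,\qquad \cO_S(-F)[1],\qquad \cO_S(-E)[1],\qquad \cO_S(-\ell)[2].
\end{equation}
These facts are well known, and we check them in Appendix \ref{app:calc}. For an integral class $L$, the twisted collection $\bE(L)=\bE\otimes\cO_S(L)$ has the same algebra $\Lambda$, and its simple objects are the twists of (\ref{eq:simples}).

\subsection{The quiver region}

We need only a small part of the quiver regions of the $\bE(L)$. Let
$$\Gamma=\{x\ell+yF\mid x\in\bR\smallsetminus\bZ,\ y\in\bZ\}\subset\NS(S)_\bR.$$

\begin{lem}\label{lem:region}
Let $D_0\in\Gamma$, and write $D_0=L-u\ell$ with $L$ integral and $0<u<1$. If $H$ is ample and $(D,H)$ is close enough to $(D_0,0)$, then $\sigma_{D,H}$ is a quiver stability condition for $\bE(L)$.
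\end{lem}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:heart} on the four simple objects. By (\ref{eq:charge}), as $(D,H)\to(D_0,0)$ the values of $2\Re Z_{D,H}$ on them have the following limits:
$$\begin{array}{lrcl}
\cO_S(L): & -(u\ell)^2 &=& -(2-e)u^2,\\[2pt]
\cO_S(L-F)[1]: & (u\ell-F)^2 &=& -2u(1-u)-eu^2,\\[2pt]
\cO_S(L-E)[1]: & (u\ell-E)^2 &=& -2u(1-u)-e(1-u)^2,\\[2pt]
\cO_S(L-\ell)[2]: & -(u\ell-\ell)^2 &=& -(2-e)(1-u)^2.
\end{array}$$
All four limits are negative.

For $D$ near $D_0$, the class $L-D$ has positive coefficients in the basis $E,F$, and $L-\ell-D$ has negative coefficients. By (\ref{eq:heart}), it follows that $\cO_S(L)\in\cA_{D,H}$ and $\cO_S(L-\ell)[2]\in\cA_{D,H}[1]$ for every ample $H$. Each of the other two objects is a line bundle shifted by $1$, so it lies in $\cA_{D,H}$ or in $\cA_{D,H}[1]$. Hence all four lie in $\cP_{D,H}((0,2])$.
\end{proof}

\subsection{Sliding to the quiver region}

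\begin{pro}\label{pro:slide}
Let $\sigma_{D,H}\in\stabdiv$ and $\phi\in(0,1]$. There are a quiver stability condition $(Z',\cP')\in\stabdiv$ for some $\bE(L)$, and a phase $\phi'\in(0,1]$, such that $\cP_{D,H}(\phi)=\cP'(\phi')$.
\end{pro}

\begin{proof}
\textit{Suppose first that $\phi<1$.} Write $D+iH=C+e^{i\pi\phi}A_0$ with $C$ and $A_0$ real. The class $A_0=H/\sin(\pi\phi)$ is ample. Consider the stability conditions $\sigma_{D',H'}$ given by
$$D'+iH'=C+e^{i\pi\psi}A,\qquad A\text{ ample},\quad A^2=A_0^2,\quad 0<\psi<1.$$
This family contains $\sigma_{D,H}$. It is continuous by Theorem \ref{thm:family}, and the space of parameters $(A,\psi)$ is connected because the ample cone is convex. With $\ch^C=e^{-C}\ch$, we have
$$Z_{D',H'}=-\ch_2^C+e^{i\pi\psi}A.\ch_1^C-\tfrac12e^{2i\pi\psi}A^2\rk,$$
and therefore
$$\Im\big(e^{-i\pi\psi}Z_{D',H'}\big)=\sin(\pi\psi)\big(\ch_2^C-\tfrac12A_0^2\rk\big).$$
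By Lemma \ref{lem:slide}, $\cP_{D',H'}(\psi)=\cP_{D,H}(\phi)$ for all $(A,\psi)$. As $\psi\to0$, the pair $(D',H')$ tends to $(C+A,0)$. By Lemma \ref{lem:region}, it is thus enough to find one $A$ with $C+A\in\Gamma$.

Write $C=x\ell+yF$. For $b>0$, let $a$ be the positive root of $(2-e)a^2+2ab=A_0^2$, and put $A=a\ell+bF$. Then $A$ is ample, $A^2=A_0^2$, and $0<a<A_0^2/(2b)$. Choose $b$ with $y+b\in\bZ$, and so large that $x+a<\lfloor x\rfloor+1$. Then $x+a\notin\bZ$, and $C+A\in\Gamma$.

\textit{Suppose now that $\phi=1$.} Consider the connected family of all $\sigma_{D',tH}$ with $D'.H=D.H$ and $t>0$. We have
$$\Im Z_{D',tH}=t\,\big(c_1.H-(D.H)\rk\big),$$
so $\cP_{D',tH}(1)=\cP_{D,H}(1)$ by Lemma \ref{lem:slide}. Letting $t\to0$, we see from Lemma \ref{lem:region} that it is enough to find $D'\in\Gamma$ with $D'.H=D.H$. This equation has solutions $x_0\ell$ and $x_1\ell+F$, and $x_0-x_1=(F.H)/(\ell.H)$ lies strictly between $0$ and $1$. So $x_0$ and $x_1$ are not both integers, and one of the two solutions lies in $\Gamma$.
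\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\phi\in(0,1]$ be the phase of the $\sigma$-semistable objects of $\cA$ with Chern character $v$. Take $\sigma'=(Z',\cP')$ and $\phi'$ as in Proposition \ref{pro:slide}. The category $\cP(\phi)=\cP'(\phi')$ contains a nonzero object with Chern character $v$, so $Z'(v)$ has phase $\phi'$. The moduli problems for $(\sigma,v)$ and $(\sigma',v)$ therefore both classify the objects of this category with Chern character $v$. They have the same families, the same stable objects and the same S-equivalence classes. By Lemma \ref{lem:king},
$$\cM_\sigma(v)=\cM_{\sigma'}(v)\cong\cM_\theta(\Lambda,d),$$
where $\Lambda$ is the algebra of $\bE$. This space is projective by Theorem \ref{thm:king}.
\end{proof}

\appendix

\section{Calculations}\label{app:calc}

Let $f:S\to\bP^1$ be the ruling. Since $N.F=1$, Orlov's projective bundle theorem \cite{Orlov} gives a semiorthogonal decomposition
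$$D(S)=\big\langle f^*D(\bP^1),\ f^*D(\bP^1)\otimes\cO_S(N)\big\rangle.$$
Inserting the collection $(\cO_{\bP^1},\cO_{\bP^1}(1))$ in each factor shows that $\bE$ is full and exceptional. We have $Rf_*\cO_S=\cO_{\bP^1}$ and $Rf_*\cO_S(N)=\cO_{\bP^1}\oplus\cO_{\bP^1}(e)$. So the line bundles of classes $F$, $N-F$, $N$ and $N+F$ have no higher cohomology, and $\bE$ is strong.

The canonical class is $K=-E-N-2F$. The groups $\Ext^\bullet(T_k,\cO_S(M))$ are the cohomology groups of the line bundles with the following classes.
$$\begin{array}{c|cccc}
M & T_1=\cO_S & T_2=\cO_S(F) & T_3=\cO_S(N) & T_4=\cO_S(N+F)\\ \hline
0 & 0 & -F & -N & -N-F\\
-F & -F & -2F & -N-F & -N-2F\\
-E & -E & -E-F & K+2F & K+F\\
-\ell & -E-F & -E-2F & K+F & K
\end{array}$$
Each entry off the diagonal has degree $-1$ on the fibers, or is $-F$ or its Serre dual $K+F$. These line bundles have no cohomology. The diagonal entries $0$ and $-2F$ have one-dimensional cohomology, in degrees $0$ and $1$ respectively. By Serre duality, $K+2F$ and $K$ have one-dimensional cohomology, in degrees $1$ and $2$ respectively. Hence the objects (\ref{eq:simples}) satisfy (\ref{eq:dual}).

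\end{document}
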